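\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[The Lindner--Sato criteria for infinite divisibility]
{A short proof of the Lindner--Sato criteria for infinite divisibility
of stationary distributions of generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution $\mu^{(k)}$ of $\int_0^{\infty-}c^{-N_{t-}}\,dL_t$ is
considered, where $c>1$, $k$ is an integer, and $(N_t,L_t)$ is a compound
Poisson process with jumps $(1,0)$, $(0,1)$, $(1,c^{-k})$. Lindner and Sato
(Math.\ Nachr.\ {\bf 284} (2011), 2225--2248) determined, for all values of
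the parameters, whether $\mu^{(k)}$ is infinitely divisible, only
quasi-infinitely divisible, or neither. A short self-contained proof of the
whole classification is given. Its main steps are a pairing of negative with
positive terms in the quasi-L\'evy measure, a limit along the primes, and one
application of Jensen's inequality. In the case where $k<0$ and a power of
$c$ equals $3/2$, it is shown that the first ten of the 149 inequalities in
the criterion imply the others.
\end{abstract}
\maketitle

\section{Introduction}

A bivariate L\'evy process $\{(\xi_t,\eta_t)\}$ and an independent starting
value $V_0$ determine the generalized Ornstein--Uhlenbeck process
\[
V_t=e^{-\xi_t}\Big(V_0+\int_0^t e^{\xi_{u-}}\,d\eta_u\Big),\qquad t\ge0.
\]
Apart from degenerate cases, a stationary distribution of $\{V_t\}$ is the law
of an integral $\int_0^{\infty-}e^{-\xi_{t-}}\,dL_t$, where $\{L_t\}$ is a
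L\'evy process built from $\{(\xi_t,\eta_t)\}$ (Lindner and Maller \cite{LM}).
We are concerned with a family of such laws whose infinite divisibility
depends on the arithmetic of a parameter.

Let $c>1$ and $k\in\Z$, and let $p,q,r\ge0$ satisfy $p+q+r=1$, $p+r>0$ and
$q+r>0$. Let $\{(N_t,L_t)\}$ be a compound Poisson process whose jumps equal
$(1,0)$, $(0,1)$, $(1,c^{-k})$ with probabilities $p$, $q$, $r$, respectively,
and put
\begin{equation}\label{mu}
\mu^{(k)}=\mathcal L\Big(\int_0^{\infty-}c^{-N_{t-}}\,dL_t\Big),
\end{equation}
where $\mathcal L$ denotes the law. Following Lindner and Sato \cite{LS11}, we
call a distribution {\it quasi-infinitely divisible} if its characteristic
function has the L\'evy--Khintchine form with a difference of two L\'evy
measures in place of the L\'evy measure. This difference is its
{\it quasi-L\'evy measure}; see Lindner, Pan and Sato \cite{LPS} for the
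general theory. As in \cite{LS11}, a distribution belongs to $ID$ if it is
infinitely divisible, to $ID^0$ if it is quasi-infinitely divisible but not in
$ID$, and to $ID^{00}$ otherwise.

Lindner and Sato found the criterion for $\mu^{(0)}\in ID$ in \cite{LS09}. The
main result of their subsequent paper \cite{LS11} assigns $\mu^{(k)}$ to one of
the three classes for every choice of $k,c,p,q,r$. It consists of Theorem 4.1,
Proposition 5.1, Theorem 5.3 and Theorem 6.3 there, in the numbering of the
arXiv version. We prove all of it below, as Theorems \ref{general},
\ref{positive} and \ref{negative}. No result of \cite{LS09} or \cite{LS11} is
assumed. From the theory of infinite divisibility we need only the
L\'evy--Khintchine representation with its uniqueness, and the closedness of
$ID$ under convolution and weak limits (Sato \cite{Sa}, Sections 7 and 8).

The framework is that of Lindner and Sato: one writes down the quasi-L\'evy
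measure and asks whether it has a negative atom. This way of disproving
infinite divisibility is already found in Gnedenko and Kolmogorov \cite{GK},
p.\,81. We also owe to \cite{LS11} the test points $2mc^{-k}$, $m\in\N$, the
argument for Theorem \ref{negative}\,(i), and the use of $m=2$ when a power of
$c$ is $3/2$. The idea of sending the test point to infinity is from
\cite{LS09}. The length of the earlier proofs lies in deciding the signs of
the atoms, and there we proceed differently in three ways.

First, each negative term is paired with a positive term at a fixed distance
in the series for the atom (Lemma \ref{pair}). This gives sufficiency for
$k\ge0$. It also reduces each of the two cases with $k<0$ and $2c^j$ odd to a
few lines. In \cite{LS11} these two cases need, respectively, a comparison of
exponential functions followed by an induction, and a chain of numerical
estimates leading to 149 inequalities. It is remarked there that this number
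can probably be lowered, and the pairing lowers it to ten.

Second, necessity for all $k\ge0$ and all $c$ follows from one limit, in which
$m$ runs through the primes. This replaces the case distinctions on the
rational powers of $c$ in \cite{LS09} and \cite{LS11}.

Third, when $k<0$ and a power of $c$ is an integer, the positive contributions
to the test atoms form a moment sequence. Jensen's inequality then shows that
the first test atom decides the matter. This replaces the analysis of the
implicit functions $h_{\alpha,\gamma}$ in Proposition 6.2 of \cite{LS11}.

Section 2 computes the quasi-L\'evy measure. Section 3 collects what holds for
every $k$, and Sections 4 and 5 treat $k\ge0$ and $k<0$. We write
$\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and $\delta_x$ for the unit mass at
$x$. The words even and odd always refer to integers. The characteristic
function of $\sigma$ is $\wh\sigma$, and $t(x)\in\Z$ is the exponent of $2$ in
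the prime factorization of a positive rational number $x$.

\section{The product formula and the quasi-L\'evy measure}

The two propositions of this section are from \cite{LS11}, and the lemma is
standard. We include their proofs. Let $T_1<T_2<\cdots$ be the jump times of
$\{N_t\}$, let $T_0=0$, and put $\rho^{(k)}=\mathcal L(L_{T_1})$. Note that
$q<1$.

\begin{prop}
The integral in \eqref{mu} converges almost surely, and
\begin{equation}\label{product}
\wh\rho^{(k)}(z)=\frac{p+re^{ic^{-k}z}}{1-qe^{iz}},\qquad
\wh\mu^{(k)}(z)=\prod_{n=0}^\infty\wh\rho^{(k)}(c^{-n}z).
\end{equation}
\end{prop}

\begin{proof}
Since $N_{t-}=n$ on $(T_n,T_{n+1}]$, the integral is
$\sum_{n\ge0}c^{-n}(L_{T_{n+1}}-L_{T_n})$. The increments are independent with
law $\rho^{(k)}$. Counting the jumps $(0,1)$ before $T_1$ gives
$\rho^{(k)}=\sum_{m\ge0}q^m(p\delta_m+r\delta_{m+c^{-k}})$, which has finite
mean. The assertions follow.
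\end{proof}

\begin{lem}\label{sign}
Suppose that a distribution $\sigma$ satisfies
\begin{equation}\label{LK}
\wh\sigma(z)=\exp\Big[i\gamma z+\int_\R(e^{izx}-1)\,\nu(dx)\Big],
\end{equation}
where $\gamma\in\R$ and $\nu=\nu_1-\nu_2$ for L\'evy measures $\nu_1,\nu_2$
which integrate $|x|$. Then $\sigma\in ID$ if $\nu\ge0$, and $\sigma\in ID^0$
otherwise.
\end{lem}

\begin{proof}
We need only show that $\sigma\in ID$ forces $\nu\ge0$. By \eqref{LK},
$\sigma*\sigma_2=\sigma_1$ for some $\sigma_1,\sigma_2\in ID$ with L\'evy
measures $\nu_1,\nu_2$. If $\sigma\in ID$ has L\'evy measure $\nu_0$, then
uniqueness gives $\nu_0+\nu_2=\nu_1$.
\end{proof}

Whenever $p,r>0$ and $p\ne r$, we write
\[
s=\min\{r/p,\,p/r\}\in(0,1).
\]

\begin{prop}\label{measure}
Let $p,r>0$ and $p\neq r$. Put $\theta=c^{-k}$ if $r<p$, and $\theta=-c^{-k}$
if $p<r$. Then $\rho^{(k)}$ and $\mu^{(k)}$ satisfy the hypothesis of Lemma
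\ref{sign}, with $\nu$ equal to
\begin{align*}
\nu_\rho&=\sum_{m=1}^\infty\frac1m
 \big(q^m\delta_m-(-s)^m\delta_{m\theta}\big),\\
\nu_\mu&=\sum_{n=0}^\infty\sum_{m=1}^\infty\frac1m
 \big(q^m\delta_{mc^{-n}}-(-s)^m\delta_{m\theta c^{-n}}\big),
\end{align*}
respectively.
\end{prop}

\begin{proof}
With $\gamma=0$ if $r<p$ and $\gamma=c^{-k}$ if $p<r$, we have
\[
\wh\rho^{(k)}(z)=e^{i\gamma z}\,\frac{1-q}{1-qe^{iz}}\,
\frac{1+se^{i\theta z}}{1+s}.
\]
Apply the identity
\begin{equation}\label{geom}
\frac{1-u}{1-ue^{iz}}=\exp\sum_{m=1}^\infty\frac{u^m}{m}(e^{imz}-1),
\qquad -1<u<1,
\end{equation}
with $u=q$ and $u=-s$, and then use \eqref{product}. Absolute convergence and
the integrability of $|x|$ follow from
$\sum_{n,m}c^{-n}(q^m+|\theta|s^m)<\infty$.
\end{proof}

The measure $\nu_\mu$ is purely atomic. To express its atoms, define for $y>0$
\begin{equation}\label{AB}
A(y)=\sum_{\substack{n\ge-k\\ yc^n\in\N}}c^{-n}q^{yc^n},\qquad
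B(y)=\sum_{\substack{n\ge0\\ yc^n\in\N}}c^{-n}(-s)^{yc^n},
\end{equation}
where $n$ runs over integers, and put $W(y)=A(y)-B(y)$. Collecting the masses
at one point, with $m=yc^n$, we find
\begin{align}
y\,\nu_\mu(\{c^{-k}y\})&=W(y)&&\text{if }0<r<p,\label{right}\\
y\,\nu_\mu(\{-c^{-k}y\})&=-B(y)&&\text{if }0<p<r.\label{left}
\end{align}

\section{Results valid for every $k$}

We begin with the arithmetic of half-integer powers of $c$.

\begin{lem}\label{arith}
{\rm(i)} Let $j\in\N$ be such that $2c^j$ is odd, and let $n\in\N$. Then
$c^n\notin\N$. Moreover, $c^n$ is rational only if $j$ divides $n$, and $2c^n$
is odd only if $n=j$.

{\rm(ii)} For all $c>1$ and $s\in(0,1)$ we have $B(2)>0$.
\end{lem}

\begin{proof}
(i) If $c^n$ is rational, then $j\,t(c^n)=t(c^{jn})=n\,t(c^j)=-n$. This gives
all three assertions.

(ii) The term of $B(2)$ with $n=0$ is $s^2$. A term is negative only if $2c^n$
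is odd. By (i) there is at most one such term, and its modulus is
$c^{-n}s^{2c^n}<s^2$.
\end{proof}

\begin{thm}\label{general}
Let $k\in\Z$. The distributions $\rho^{(k)}$ and $\mu^{(k)}$ both belong

{\rm(i)} to $ID$ if $p=0$ or $r=0$;

{\rm(ii)} to $ID\cup ID^0$, with quasi-L\'evy measures carried by
$(0,\infty)$, if\/ $0<r<p$;

{\rm(iii)} to $ID^0$ if\/ $0<p<r$;

{\rm(iv)} to $ID^{00}$ if $p=r>0$.
\end{thm}

\begin{proof}
In case (i), $\rho^{(k)}$ is a translate of the law with characteristic
function \eqref{geom} for $u=q$. So it is in $ID$, and by \eqref{product} the
same holds for $\mu^{(k)}$. Assertion (ii) is contained in Proposition
\ref{measure}. In case (iii), the masses of $\nu_\rho$ and $\nu_\mu$ at
$-2c^{-k}$ are $-s^2/2$ and, by \eqref{left}, $-B(2)/2$. Both are negative, and
Lemma \ref{sign} applies. In case (iv) both characteristic functions vanish at
$z=\pi c^k$, so neither has the L\'evy--Khintchine form.
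\end{proof}

{\it From now on $0<r<p$, so that $s=r/p$.} By Lemma \ref{sign} and
\eqref{right}, $\mu^{(k)}$ is in $ID$ if $W(y)\ge0$ for all $y>0$, and in $ID^0$
otherwise. By the terms of $W(y)$ we mean those of $A(y)$ together with those
of $-B(y)$. The negative ones are exactly the terms of $-B(y)$ for which $yc^n$
is even.

\begin{lem}\label{pair}
{\rm(i)} $\mu^{(k)}\in ID$ if and only if\/ $W(2m)\ge0$ for all $m\in\N$.

{\rm(ii)} Let $j\ge-k$ be an integer with $2c^j\in\N$, and put
\begin{equation}\label{lambda}
\alpha=c^j,\qquad \lambda=q^{2\alpha}/s^2.
\end{equation}
If $m\in\N$ and $\lambda^m\ge\max\{1,\alpha\}$, then $W(2m)\ge0$.
\end{lem}

\begin{proof}
(i) Suppose that $W(y)<0$. Then there is a least $d\ge0$ such that $yc^d$ is
even. The number $c^{-d}W(yc^d)$ is obtained from $W(y)$ by deleting the terms
of $A(y)$ with $n<d-k$ and those of $-B(y)$ with $n<d$. None of these is
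negative, so $W(yc^d)<0$.

(ii) A negative term of $W(2m)$ has the form $-c^{-n}s^{2M}$, where $n\ge0$ and
$M=mc^n$ is an integer, $M\ge m$. Since $n+j\ge-k$ and
$2mc^{n+j}=2\alpha M\in\N$, the sum $A(2m)$ has a term with index $n+j$. The
two terms add up to
\[
c^{-n-j}q^{2\alpha M}-c^{-n}s^{2M}
=c^{-n-j}s^{2M}(\lambda^M-\alpha)\ge0.
\]
Different negative terms have different partners, and so $W(2m)\ge0$.
\end{proof}

\noindent{\it Remark.} The comparison in (ii) is modelled on the one which
decides infinite divisibility of $\rho^{(k)}$ in Theorems 5.2 and 6.1 of
\cite{LS11}. Take $j=-k$ in \eqref{lambda}. Negative atoms of $\nu_\rho$ can
occur only at the points $2m\alpha$. If $2\alpha\notin\N$, the mass at
$2\alpha$ is $-s^2/2$. Otherwise the mass at $2m\alpha$ is
$(2m\alpha)^{-1}s^{2m}(\lambda^m-\alpha)$. Hence $\rho^{(k)}\in ID$ if and only
if $2\alpha\in\N$ and $\lambda\ge\max\{1,\alpha\}$.

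\section{The criterion for $k\ge0$}

\begin{thm}\label{positive}
Let $k\ge0$ and $0<r<p$. Then $\mu^{(k)}\in ID$ if and only if

{\rm(a)} $r\le pq$, or

{\rm(b)} $r^2\le p^2q$ and $c^l=2$ for some integer $l$ with $1\le l\le k$.
\end{thm}

\begin{proof}
For sufficiency use Lemma \ref{pair}. Under (a) take $j=0$, so that $\alpha=1$
and $\lambda=q^2/s^2\ge1$. Under (b) take $j=-l$, so that $\alpha=1/2$ and
$\lambda=q/s^2\ge1$.

Conversely, suppose that (a) and (b) both fail. Put $\varepsilon=1$ if $c^l=2$
for some $1\le l\le k$, and $\varepsilon=0$ otherwise. Then $q<s$, and either
$\varepsilon=0$ or $q<s^2$. Let $P$ be a prime exceeding the denominators of
all rational numbers in the finite set $\{2c^n:-k\le n<0\}\subset(0,2)$. For
$-k\le n<0$, we then have $2Pc^n\in\N$ if and only if $2c^n\in\N$, that is,
$c^{-n}=2$. So the terms of $W(2P)$ with $n<0$ contribute $2\varepsilon q^P$.
Those with $n=0$ contribute $q^{2P}-s^{2P}$, and each term with $n\ge1$ has
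modulus at most $c^{-n}s^{2Pc}$. Therefore
\[
s^{-2P}W(2P)\le 2\varepsilon\Big(\frac q{s^2}\Big)^P
+\Big(\frac qs\Big)^{2P}-1+\frac{2s^{2P(c-1)}}{c-1}.
\]
The right-hand side tends to $-1$ as $P\to\infty$, and hence
$\mu^{(k)}\notin ID$.
\end{proof}

\section{The criterion for $k<0$}

We state the criterion in the notation of \cite{LS11}. For integers
$\alpha\ge2$ and $\beta\ge1$ let
\[
F_\alpha(x)=\sum_{d=0}^\infty\alpha^{-d}x^{2\alpha^d},\qquad
h_{\alpha,\beta}(x)=F_\alpha^{-1}\big(\alpha^{-\beta}F_\alpha(x)\big),
\qquad 0\le x\le1.
\]
This makes sense because $F_\alpha$ is continuous and strictly increasing with
$F_\alpha(0)=0$. For $m\in\N$ let $a_m=m^{-1}(q^m-(-s)^m)$.

\begin{thm}\label{negative}
Let $k<0$, $0<r<p$ and $s=r/p$.

{\rm(i)} If no integer $j\ge|k|$ satisfies $2c^j\in\N$, then
$\mu^{(k)}\in ID^0$.

{\rm(ii)} Suppose that $c^l\in\N$ for some $l\in\N$. Take the least such $l$,
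and put $\alpha=c^l$ and $\beta=\lceil|k|/l\rceil$. Then $\mu^{(k)}\in ID$ if
and only if
\begin{equation}\label{integer}
\alpha^{-\beta}F_\alpha(q^{\alpha^\beta})\ge F_\alpha(s),
\end{equation}
or, equivalently, $q>0$ and $h_{\alpha,\beta}(q^{\alpha^\beta})\ge s$.

{\rm(iii)} Suppose that $2c^j$ is odd for an integer $j\ge|k|$, and put
$\alpha=c^j$. Then $j$ is the only positive integer with $2c^j$ odd, and
$c^n\notin\N$ for all $n\in\N$.

$\mathrm{(iii)}_1$ If $2\alpha\ge5$, then $\mu^{(k)}\in ID$ if and only if
\begin{equation}\label{five}
q^{2\alpha}+s^{2\alpha}\ge\alpha s^2.
\end{equation}

$\mathrm{(iii)}_2$ If $2\alpha=3$, then $\mu^{(k)}\in ID$ if and only if
\begin{equation}\label{three}
\sum_{d=0}^{t(m)}a_{3^{d+1}2^{-d}m}\ge\frac{s^{2m}}{2m}
\end{equation}
for $m=1,\ldots,10$. In that case \eqref{three} holds for every $m\in\N$. In
particular, $\mu^{(k)}\in ID$ is also equivalent to \eqref{three} for
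$m=1,\ldots,149$.
\end{thm}

The cases are exhaustive: if $2c^j\in\N$ for some $j\ge|k|$, then (ii) or (iii)
applies according as $2c^j$ is even or odd.

\begin{proof}
(i) The sum $A(2)$ is empty, so $W(2)=-B(2)<0$ by Lemma \ref{arith}\,(ii).

(ii) If $c^n$ is rational and $n'$ is the remainder of $n$ modulo $l$, then
$c^{n'}$ is a rational number whose $l$th power is an integer. So $c^{n'}$ is
an integer, and $n'=0$. Thus, for $y=2m$, the indices in \eqref{AB} are the
multiples $n=dl$, and
\[
A(2m)=\sum_{d=\beta}^\infty\alpha^{-d}q^{2m\alpha^d},\qquad
B(2m)=\sum_{d=0}^\infty\alpha^{-d}s^{2m\alpha^d}.
\]
Condition \eqref{integer} says that $A(2)\ge B(2)$, so it is necessary.

Assume now that it holds. Since $\sum_{d\ge\beta}\alpha^{-d}\le1$, we have
$A(2m)=E[X^m]$ for a random variable $X$ which equals $q^{2\alpha^d}$ with
probability $\alpha^{-d}$, $d\ge\beta$, and $0$ with the remaining probability.
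Hence, for all $m\in\N$,
\[
A(2m)\ge A(2)^m\ge B(2)^m\ge s^{2(m-1)}B(2)\ge B(2m).
\]
The first step is Jensen's inequality, the third uses $B(2)\ge s^2$, and the
last holds term by term. So $\mu^{(k)}\in ID$ by Lemma \ref{pair}\,(i).

(iii) The assertions on $j$ and $c^n$ are in Lemma \ref{arith}\,(i). By the
same lemma, $n\in\N_0$ satisfies $2mc^n\in\N$ if and only if $n=dj$ with
$0\le d\le t(m)+1$. Such an $n$ is at least $|k|$ exactly when $d\ge1$.
Consequently
\begin{equation}\label{half}
\begin{split}
W(2m)&=\sum_{d=1}^{t(m)+1}\alpha^{-d}
 \big(q^{2m\alpha^d}-(-s)^{2m\alpha^d}\big)-s^{2m}\\
&=2m\sum_{d=0}^{t(m)}a_{2m\alpha^{d+1}}-s^{2m}.
\end{split}
\end{equation}
So \eqref{five} is the inequality $W(2)\ge0$, and for $2\alpha=3$ the
inequality \eqref{three} is $W(2m)\ge0$. This proves that \eqref{five} is
necessary, and that \eqref{three} is necessary for every $m$. For sufficiency
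we use Lemma \ref{pair}, with $\lambda=q^{2\alpha}/s^2$.

$\mathrm{(iii)}_1$ Condition \eqref{five} reads
$\lambda\ge\alpha-s^{2\alpha-2}$. As $\alpha\ge5/2$, it gives $\lambda\ge3/2$.
Multiplying it by $\lambda$, we obtain
\[
\lambda^2\ge\alpha\lambda-q^{2\alpha}s^{2\alpha-4}
\ge\tfrac32\alpha-1\ge\alpha.
\]
By Lemma \ref{pair}\,(ii), $W(2m)\ge0$ for all $m\ge2$. Since $W(2)\ge0$ is
assumed, $\mu^{(k)}\in ID$.

$\mathrm{(iii)}_2$ Assume $W(2m)\ge0$ for $m\le10$. By \eqref{half},
\[
W(4)=\tfrac23(q^6-s^6)+\tfrac49(q^9+s^9)-s^4.
\]
Since $q^3=\lambda s^2$, the inequality $W(4)\ge0$ becomes
\[
\lambda^2+s^2\big(\tfrac23\lambda^3+\tfrac23s^3-1\big)\ge\tfrac32.
\]
If $\lambda\le1.04$, then $\lambda^2<\frac{13}{12}$ and $\lambda^3<\frac98$, and
the left-hand side is less than $\frac{13}{12}+\frac5{12}=\frac32$. Hence
$\lambda>1.04$, and
\[
\lambda^{11}>1+11\cdot0.04+55\cdot0.04^2>\tfrac32=\alpha.
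\]
By Lemma \ref{pair}\,(ii), $W(2m)\ge0$ for all $m\ge11$ as well. Thus
$\mu^{(k)}\in ID$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GK}
B.~V. Gnedenko and A.~N. Kolmogorov,
{\it Limit Distributions for Sums of Independent Random Variables},
rev.\ ed., Addison-Wesley, Reading, MA, 1968.

\bibitem{LM}
A. Lindner and R. Maller,
L\'evy integrals and the stationarity of generalised Ornstein--Uhlenbeck
processes,
{\it Stochastic Process.\ Appl.} {\bf 115} (2005), 1701--1722.

\bibitem{LPS}
A. Lindner, L. Pan and K. Sato,
On quasi-infinitely divisible distributions,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf 370} (2018), 8483--8520;
arXiv:1701.02400.

\bibitem{LS09}
A. Lindner and K. Sato,
Continuity properties and infinite divisibility of stationary distributions of
some generalized Ornstein--Uhlenbeck processes,
{\it Ann.\ Probab.} {\bf 37} (2009), 250--274; arXiv:0804.4258.

\bibitem{LS11}
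A. Lindner and K. Sato,
Properties of stationary distributions of a sequence of generalized
Ornstein--Uhlenbeck processes,
{\it Math.\ Nachr.} {\bf 284} (2011), 2225--2248; arXiv:0909.4935.

\bibitem{Sa}
K. Sato,
{\it L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, Cambridge, 1999.

\end{thebibliography}
\end{document}
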